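\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm,fullpage,tikz}

\title{A short proof that first-fit has performance ratio at least 5 on interval graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem*{defn}{Definition}

\begin{document}

\begin{abstract}
The first-fit algorithm colors the vertices of a graph in a given order,
always choosing the smallest color that creates no conflict. Let $R$ be the
supremum, over all interval graphs and all vertex orders, of the number of
colors used divided by the clique size. It is known that $R\le 8$, and
Kierstead, Smith, and Trotter (2016) proved $R\ge 5$. We give a short,
self-contained proof of their theorem. One operation on families of intervals
yields a recursive inequality, and an induction that completes a square shows
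that the inequality has no solution when the ratio is below $5$.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

An \emph{interval graph} has a finite family of real intervals as its vertex
set, two of them being adjacent when they intersect. The \emph{clique size}
$\omega(G)$ of a graph $G$ is the greatest number of pairwise adjacent
vertices. For an interval graph this is also the greatest number of intervals
through one point.

Given the vertices of $G$ in some order, the \emph{first-fit} algorithm colors
each in turn with the smallest positive integer missing from its earlier
neighbors. Write $\chi_{FF}(G)$ for the number of colors that results from a
worst order, and set
\[
R:=\sup\left\{\frac{\chi_{FF}(G)}{\omega(G)} \;\middle\vert\;
G\text{ is a nonempty interval graph}\right\}.
\]

The first finite upper bound, $R\le 40$, is due to Kierstead \cite{HK}. It was
lowered to $25.72$ by Kierstead and Qin \cite{KQ} and to $10$ by Pemmaraju,
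Raman, and Varadarajan \cite{PRV}. Their method gives $8$, as noticed by
Brightwell, Kierstead, and Trotter (unpublished) and by Narayanaswamy and
Subhash Babu \cite{NSB}. From below, Witsenhausen \cite{Wits} and Chrobak and
\'Slusarek \cite{CS} reached $4$, and \'Slusarek \cite{Sl} reached $4.45$.
Kierstead, Smith, and Trotter \cite{KST} (see also \cite{Smith}) proved
$5\le R$. We know of no later improvement and of no other proof; see \cite{KL}
for a recent account.

The argument of \cite{KST} builds arrangements called caps as the last term of
a sequence of quasicaps. Each quasicap is assembled from many distorted copies
of the previous one, with sizes given by a third-order linear recurrence.
Showing that this process halts requires locating the roots of a cubic, with
separate real and complex cases and several numerical estimates.

Here we prove $5\le R$ without caps, recurrence sequences, or numerical
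estimates. The intervals are arranged in essentially the same way as in
\cite{KST}. What is new is an induction hypothesis, linear in two variables,
that allows the construction to proceed one stack of intervals at a time.
Section~\ref{walls} shows that overlaps at endpoints may be ignored.
Section~\ref{glue} gives the construction and turns it into an inequality,
from which Section~\ref{special} derives the theorem. Section~\ref{limit}
explains why the inequality gives exactly $5$. No proof below depends on a
cited result.

\section{Walls and thickness}\label{walls}

Walls record the outcome of first-fit. The notion goes back to Gy\'arf\'as and
Lehel; we use a variant of the definition in \cite[Section 2]{KST}.

\begin{defn}
A \emph{wall} is a finite family of closed bounded intervals of positive
length, repetitions allowed, each assigned a \emph{level} in $\{1,2,\ldots\}$,
such that:
\begin{enumerate}
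\item intervals on the same level are disjoint; and
\item each interval meets some interval on every lower level (\emph{support}).
\end{enumerate}
Its \emph{height} is the highest level used, or $0$ if it is empty. Its
\emph{load} at a point is the number of its intervals containing that point.
Its \emph{clique size} is its greatest load, and its \emph{thickness} is its
greatest load at a point that is not an endpoint of one of its intervals.
\end{defn}

If the intervals of a wall are presented in order of level, first-fit colors
each with its level. So the graph $G$ of a wall of height $m$ has
$\chi_{FF}(G)\ge m$. A wall remains a wall if its top levels are deleted, or
if an invertible affine map is applied to the line. In particular, a copy of
it fits inside any open interval. The load is constant between consecutive
endpoints, so a wall has thickness at most $b$ exactly when its load is at
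most $b$ at all but finitely many points.

For example, $[0,1],[1,2],[2,3],[3,4]$ on levels $1,2,3,1$ form a wall of
height $3$, clique size $2$, and thickness $1$. By the next proposition, this
already shows $3\le R$. The idea of putting small copies of an old wall under
new intervals is taken from earlier lower bounds; compare \cite{CS} and
\cite[Proposition 2]{KST}.

\begin{prop}\label{stack}
Let $\rho>0$, and let $W$ be a nonempty wall of thickness $w$ and height
$m\ge\rho w$. For every integer $k\ge 1$ there is a wall of clique size at most
$k$ and height at least $\rho(k-m)$.
\end{prop}

\begin{proof}
We use induction on $k$. For $k\le m$ the empty wall will do. Let $k>m$. As
$1\le w\le m$, there is a wall $W'$ of clique size at most $k-w$ and height
$m'\ge\rho(k-w-m)$. Raise the levels of $W$ by $m'$, and put a copy of $W'$
inside each open gap between consecutive endpoints of $W$. Every interval of
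$W$ contains a gap, so the result is a wall. Its height is
$m+m'\ge\rho(k-m)$. Its load is at most $m<k$ at an endpoint of $W$, and at
most $w+(k-w)=k$ elsewhere.
\end{proof}

For real $b\ge 0$, let $H(b)$ be the supremum of the heights of walls of
thickness at most $b$, and let
\[
r:=\liminf_{b\to\infty}\frac{H(b)}{b}.
\]
Our goal is $5\le r$, so we assume from now on that $r$ is finite. Since $H$ is
nondecreasing, every $H(b)$ is then finite.

\section{A gluing construction}\label{glue}

We ask how many levels can be made to meet $[0,1]$ when extra load is allowed
on its two sides.

\begin{defn}
Let $b,e,d\ge 0$ be real. A wall has \emph{type} $(b;e,d)$ if each of its
levels contains an interval meeting $[0,1]$, and, apart from finitely many
points, its load is at most
\[
b+e \ \text{ on } (-\infty,0),\qquad
b \ \text{ on } (0,1),\qquad
b+d \ \text{ on } (1,\infty).
\]
Let $F(b;e,d)$ be the greatest height of a wall of this type.
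\end{defn}

Deleting top levels preserves type. Reflection in $1/2$ shows that
$F(b;e,d)=F(b;d,e)$. A wall of thickness at most $b$ has type $(b;e,d)$ once
it is moved inside $(0,1)$, so
\begin{equation}\label{bounds}
H(b)\le F(b;e,d)\le H(b+\max\{e,d\}).
\end{equation}

The following lemma is the whole construction. The stack of intervals that it
adds corresponds to a high supporter in the binary caps of
\cite[Section 5]{KST}.

\begin{lemma}\label{step}
If $e,d\ge 0$ and $0\le x\le b$, then
\[
F(b;e,d)\ge\lfloor e+x\rfloor+\min\{F(b;d,0),\ F(b-x;e+x,x)\}.
\]
\end{lemma}

\begin{proof}
Let $y$ be the minimum. Take walls $W$ of type $(b;0,d)$ and $W'$ of type
$(b-x;e+x,x)$, both of height exactly $y$. Move $W$ by the map
$z\mapsto 1+\delta(z-1)$ and $W'$ by the map $z\mapsto\delta(z-1)$, where
$0<\delta<1$ is so small that $W$ lands in $(1/2,\infty)$ and $W'$ lands in
$(-\infty,1/2)$. Now every level of $W$ meets $[1-\delta,1]$, and every level
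of $W'$ meets $[-\delta,0]$. To these two walls add $\lfloor e+x\rfloor$ copies
of $[-\delta,0]$, on levels $y+1,y+2,\ldots$ (Figure~\ref{fig}).

The new intervals are supported by $W'$ and by one another, so the result is a
wall of height $y+\lfloor e+x\rfloor$. Its first $y$ levels meet $[0,1]$
because of $W$, and the others meet it at $0$. Apart from finitely many
points, its load is at most:
\[
\begin{array}{lll}
(b-x)+(e+x)=b+e & \text{on } (-\infty,-\delta), & \text{from } W';\\
(b-x)+\lfloor e+x\rfloor\le b+e & \text{on } (-\delta,0), & \text{from $W'$ and the new intervals};\\
(b-x)+x=b & \text{on } (0,1/2), & \text{from } W';\\
b & \text{on } (1/2,1), & \text{from } W;\\
b+d & \text{on } (1,\infty), & \text{from } W.
\end{array}
\]
Hence it has type $(b;e,d)$.
\end{proof}

\begin{figure}
\begin{center}
\begin{tikzpicture}[font=\small]
\draw[fill=black!8] (-4.4,0) rectangle (1.8,1.6);
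\draw[fill=black!8] (2.6,0) rectangle (6.6,1.6);
\draw[fill=black!25] (-2.4,1.6) rectangle (0,2.6);
\draw[dotted] (-2.4,0) -- (-2.4,1.6);
\draw[dotted] (0,0) -- (0,1.6);
\draw[dotted] (4.4,0) -- (4.4,1.6);
\draw[dashed] (0,2.8) -- (4.4,2.8) node[midway,above] {$[0,1]$};
\node at (-1.2,2.1) {$\lfloor e+x\rfloor$};
\node at (-3.4,0.8) {$b+e$};
\node at (-1.2,0.8) {$b-x$};
\node at (0.9,0.8) {$b$};
\node at (3.5,0.8) {$b$};
\node at (5.5,0.8) {$b+d$};
\node[above] at (-3.9,1.6) {$W'$};
\node[above] at (6.1,1.6) {$W$};
\draw (-4.8,0) -- (7,0);
\node[below] at (-2.4,0) {$-\delta$};
\node[below] at (0,0) {$0$};
\node[below] at (2.2,0) {$1/2$};
\node[below] at (4.4,0) {$1$};
\end{tikzpicture}
\end{center}
\caption{The construction of Lemma~\ref{step}. Walls $W'$ and $W$ fill levels
$1,\ldots,y$, and the new intervals (dark) lie above. Each region is labeled
with the bound on its load.}\label{fig}
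\end{figure}

Passing to large scale removes the rounding and the parameter $b$. For
$0\le d\le e$ and $b>0$, define
\[
f(b;e,d):=\liminf_{s\to\infty}\frac{F(sb;se,sd)}{s},
\qquad
g(e,d):=\liminf_{b\to\infty}\bigl(f(b;e,d)-rb\bigr),
\]
where $s$ and $b$ run through the reals. Thus $g(e,d)$ measures the height
gained from the extra loads $e$ and $d$.

\begin{prop}\label{ineq}
For all $0\le d\le e$ and $x\ge 0$,
\begin{gather}
0\le g(e,d)\le re,\label{size}\\
g(e,d)\ge e+x+\min\{g(d,0),\ g(e+x,x)-rx\}.\label{rec}
\end{gather}
\end{prop}

\begin{proof}
By \eqref{bounds} and the definition of $r$, we have
$rb\le f(b;e,d)\le r(b+e)$. This gives \eqref{size}.

The lower limit of the minimum of two functions is the minimum of their lower
limits. So for $b>x$, applying Lemma~\ref{step} to $sb,se,sd,sx$, dividing by
$s$, and letting $s\to\infty$ gives
\[
f(b;e,d)\ge e+x+\min\{f(b;d,0),\ f(b-x;e+x,x)\}.
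\]
Subtract $rb$ from both sides, writing it as $r(b-x)+rx$ in the last term.
Letting $b\to\infty$ gives \eqref{rec}.
\end{proof}

\section{The special inequality}\label{special}

From here on we use only \eqref{size} and \eqref{rec}. As in \cite{KST}, a
parameter is increased by many small equal steps. In our case each step is a
single application of \eqref{rec}.

\begin{prop}\label{five}
If a real number $r$ and a function $g$ satisfy \eqref{size} and \eqref{rec}
for all $0\le d\le e$ and $x\ge 0$, then $5\le r$.
\end{prop}

\begin{proof}
Suppose not. Then $r=5p$ with $0\le p<1$. For $t\ge 0$ consider the statement
\begin{equation}
g(e,d)\ge (t+p)e+pd\qquad\text{for all } 0\le d\le e.\tag{$S_t$}
\end{equation}

Taking $x=0$ in \eqref{rec} gives $g(e,d)\ge e+\min\{g(d,0),g(e,0)\}$. Since
$g\ge 0$, it follows that $g(e,d)\ge e$ for all $0\le d\le e$. Using this bound
in the same inequality gives $g(e,d)\ge e+d$. So $(S_0)$ holds.

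Now assume $(S_t)$. Given $0\le d\le e$, choose $x=t(e-d)$. Then
$g(d,0)\ge(t+p)d$, and
\begin{align*}
g(e+x,x)-rx
&\ge (t+p)e+(t-3p)x\\
&= (t+p)d+\bigl(t^2-3pt+t+p\bigr)(e-d)\\
&= (t+p)d+\bigl((t-p)^2+(1-p)(t+p)\bigr)(e-d)\\
&\ge (t+p)d.
\end{align*}
So \eqref{rec} yields
\[
g(e,d)\ge e+t(e-d)+(t+p)d=(t+1)e+pd,
\]
which is $(S_{t+1-p})$.

Since $1-p>0$, statement $(S_t)$ holds for arbitrarily large $t$. But it
implies $t\le g(1,0)\le r$, a contradiction.
\end{proof}

\begin{thm}[Kierstead, Smith, and Trotter]\label{main}
$5\le R$. More precisely, for each $\rho<5$ there is a constant $C$ such that,
for every integer $k\ge 1$, some interval graph $G$ has $\omega(G)=k$ and
$\chi_{FF}(G)\ge\rho k-C$.
\end{thm}

\begin{proof}
We may take $\rho>0$. If $r=\liminf H(b)/b$ is finite, then it is at least $5$
by Propositions~\ref{ineq} and \ref{five}. So in any case $H(b)>\rho b$ for some
$b>0$. That is, some wall of thickness at most $b$ has height $m>\rho b$.
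Proposition~\ref{stack} gives, for every $k\ge 1$, a wall of clique size at most
$k$ and height at least $\rho k-\rho m$. Let $G$ be its graph together with a
disjoint $k$-clique, and let $C=\rho m$. Letting $k\to\infty$ and then
$\rho\to 5$ gives $5\le R$.
\end{proof}

\section{No larger bound follows}\label{limit}

It is shown in \cite[Section 5]{KST} that binary caps cannot attain the ratio
$5$. The corresponding limitation of our argument is that the constant in
Proposition~\ref{five} is sharp.

\begin{prop}
For $r=5$, the function $g(e,d)=2e+d$ satisfies \eqref{size} and \eqref{rec}.
\end{prop}

\begin{proof}
Condition \eqref{size} is clear. The two terms of the minimum in \eqref{rec}
are $2d$ and $2e-2x$. The minimum is at most their average $d+e-x$, so the
right side of \eqref{rec} is at most $2e+d$.
\end{proof}

This function is the bound in $(S_t)$ at $t=p=1$, where the square in the proof
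of Proposition~\ref{five} vanishes. Its coefficient $2$ matches the critical
pair $(r,\theta)=(5,2)$ found in \cite[Section 4]{KST}. A lower bound above $5$
would need information about walls beyond \eqref{size} and \eqref{rec}.

\end{document}
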